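\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iy}{\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A central limit theorem for the number of genetic ancestors of a recombining chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the coalescent with recombination for a single chromosome of scaled length $R$, in equilibrium. Its lineages are the genetic ancestors of the chromosome, and the question of how their number is distributed goes back to Wiuf and Hein (1997). We show that this number is asymptotically normal with variance $R/(3\log R)$, and that disjoint parts of the chromosome have asymptotically independent fluctuations. The mean $u$ is determined up to a vanishing additive error by $u\log u+c_*u=R-1/3+o(1)$, where $c_*$ is a constant. The proofs apply a martingale decomposition, simultaneously for all subintervals, to the number of lineages that carry material from the subinterval.
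\end{abstract}

\noindent{\em Running Head:} Fluctuations of the number of genetic ancestors

\section{Introduction}

The coalescent with recombination \cite{hudson,grimar} is the standard model for the genealogy of a chromosome. Going back in time, pairs of lineages merge as in Kingman's coalescent, and a lineage splits in two when a crossover falls between loci that it carries. Even one sampled chromosome therefore has a non-trivial ancestry. Its material is repeatedly scattered over many ancestors and gathered again, and the number of these {\em genetic ancestors} reaches an equilibrium.

Wiuf and Hein \cite{wh97} asked how large this number is for a chromosome of scaled length $R$. They studied it by simulation, which pointed to growth of order $R/\log R$. Derrida and Jung-Muller \cite{dj} gave expansions for weak recombination and approximations for strong recombination. The underlying partition-valued process was studied by Esser et al.~\cite{epb}. Lambert et al.~\cite{lms} constructed it on the half-line and related its blocks to the founders that contribute to the chromosome which eventually fixes in a population. They proved that the block of the leftmost locus has length approximately $\log R$ times an exponential variable; see also \cite{miro} for the count of blocks of this order of length. A branching approximation is analyzed in \cite{bbe,frs}. These works leave the fluctuations of the number of ancestors open. As far as we know, neither a limit law nor the order of the variance has been available.

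This article supplies both. The variance is asymptotic to one third of the mean, and the fluctuations along the chromosome converge to white noise (Theorem \ref{Tclt}). As a consequence, the mean itself can be found up to an error that tends to zero (Theorem \ref{Tmean}).

The starting point is an idea of Limic \cite{limic}, which builds on the martingale technique of Berestycki et al.~\cite{bbl}. Declare some lineages {\em open}, in such a way that a merger involving an open lineage produces an open lineage. The open lineages then have the same coalescence drift as the full count, so their number can be compared with a deterministic function up to a martingale error. In \cite{limic}, lineages are closed by mutations, and the method is shown to tolerate other perturbations of bounded rate per lineage. Here a lineage is open {\em for an interval $J$} if it carries material from $J$. Recombination acts at an unbounded rate per lineage, so it cannot be treated as an error term. However, its drift is an exact linear function of the open counts for subintervals of $J$, and the family of all open counts satisfies a closed system of martingale equations.

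We linearize this system, as Limic and Talarczyk \cite{lt} did for the block count without recombination. The main difficulty is that the quadratic remainder is not small on short intervals, and has to be shown to average out along the chromosome. The underlying fact, that distant regions interact only through pairs of lineages shared by both, is also used in \cite{dpp}.

We write $|A|$ for Lebesgue measure and $\|\cdot\|_p$ for the $L^p(\P)$ norm, and put
\[
L_l:=\log(l+3),\qquad L:=L_R,\qquad m(l):=\frac{l+3}{L_l}.
\]
The letters $C$ and $a$ stand for constants that may increase from line to line. They never depend on $R$, on lengths or on times. They depend on a moment exponent $p$ only where $p$ is said to be fixed.

Section \ref{S:prelim} describes the model. Section \ref{S:results} states the results and comments on them, and Section \ref{S:arguments} contains the proofs.

\section{Definitions and preliminaries}
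\label{S:prelim}

\subsection{The model}

By an interval we mean a bounded set $[x,y)$ with $x<y$. A configuration on an interval is a partition of it into finitely many {\em blocks} (the lineages), each of which is a finite union of intervals. The maximal intervals of a block are its {\em segments}. The {\em partitioning process} has two kinds of transitions:
\begin{itemize}
\item each pair of blocks merges at rate $1$;
\item each block $A$ is cut at $s$ with intensity $ds$, and is then replaced by the non-empty sets among $A\cap(-\iy,s)$ and $A\cap[s,\iy)$.
\end{itemize}
These rules make sense for any set of loci with positions in $\R$. They are {\em consistent}: the restriction of the process to a subset of the loci obeys the same rules.

By \cite[Theorems 1.1 and 1.2]{lms}, the process can be defined on $[0,\iy)$ and has a unique invariant law. Let $(\Pi_t,\,t\in\R)$ be a stationary version, with semigroup $P_t$. The time index is omitted when it plays no role. Up to translation, the law of the restriction of $\Pi$ to an interval depends only on its length. Two loci at distance $d$ lie in different blocks with probability $d/(1+d)$. By Fatou's lemma along fine grids, an interval of length $l$ therefore contains at most $1+l$ segments on average.

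\subsection{Open lineages}

Call a block {\em open for $J$} if it meets the interval $J$, and let $M(J)$ be the number of such blocks. Write $M(l):=M([0,l))$ and
\[
u(l):=\E M(l),\qquad \sigma^2(l):=\Var M(l),\qquad \xi(J):=M(J)-u(|J|),
\]
with $\xi(l):=\xi([0,l))$. Thus $M(R)$ is the number of genetic ancestors of a chromosome of length $R$.

A transition {\em affects} $J$ if it changes the restriction of the partition to $J$. It then changes $M(J)$ by $\pm1$. Downward jumps occur at rate $\binom{M(J)}2$. Put $J_s^-=J\cap(-\iy,s)$ and $J_s^+=J\cap[s,\iy)$. A cut at $s$ affects $J$ exactly when the block is open for both $J_s^-$ and $J_s^+$. Hence upward jumps occur at rate
\begin{equation}
\label{EH}
H(J):=\int_J\big(M(J_s^-)+M(J_s^+)-M(J)\big)\,ds\ \le\ |J|\,M(J).
\end{equation}
Let $Z(J,J')$ be the number of blocks open for both $J$ and $J'$. A cut affects both intervals if and only if it affects their intersection. So the rate of transitions that affect both is
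\begin{equation}
\label{EGamma}
\Gamma(J,J'):=\binom{Z(J,J')}2+H(J\cap J'),\qquad H(\emptyset):=0.
\end{equation}

In equilibrium, $M=M(J)$ jumps from $k$ to $k+1$ and from $k+1$ to $k$ at the same mean rate. With $H=H(J)$, this gives for every $g\ge0$
\begin{equation}
\label{Eflux}
\E[H\,g(M)]=\E\Big[\binom M2 g(M-1);\,M\ge2\Big].
\end{equation}
In particular $(k+1)\P(M=k+1)\le 2|J|\,\P(M=k)$, so all moments of $M$ are finite.

\section{Main results}
\label{S:results}

\begin{theorem}
\label{Tclt}
Let $I_1,\ldots,I_n\subset[0,1)$ be intervals. As $R\to\iy$, the vector
\[
\sqrt{\frac{3\log R}{R}}\ \big(\xi(RI_1),\ldots,\xi(RI_n)\big)
\]
converges in law to a centered Gaussian vector with covariances $|I_i\cap I_j|$, and its covariances converge to the same limits. In particular,
\[
\Var M(R)\sim\frac{R}{3\log R}.
\]
\end{theorem}

The centering is identified next.

\begin{theorem}
\label{Tmean}
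There is a constant $c_*\in[-1/2,5/2]$ such that
\[
u(R)\log u(R)+c_*u(R)=R-\tfrac13+o(1),\qquad R\to\iy.
\]
\end{theorem}

The main step towards both theorems is the following concentration estimate.

\begin{proposition}
\label{Pconc}
For each fixed $p\ge1$ and $\eps>0$, we have $\|\xi(R)\|_p=O(R^{1/2+\eps})$ as $R\to\iy$.
\end{proposition}

\subsection{Consequences and further comments}

Let $v(R)>e^{-c_*}$ be the solution of $v\log v+c_*v=R$. Theorem \ref{Tmean} gives $u(R)=v(R)+O(1/\log R)$. Together with Theorem \ref{Tclt}, this yields
\[
\frac{M(R)-v(R)}{\sqrt{v(R)/3}}\ \Longrightarrow\ \mathcal N(0,1).
\]
One cannot center at $R/\log R$, since $v(R)-R/\log R$ is of order $R\log\log R/\log^2R$. Proposition \ref{Pconc}, the Borel--Cantelli lemma along the integers and the monotonicity of $M(\cdot)$ also give, for every $\eps>0$,
\[
M(R)=v(R)+O(R^{1/2+\eps})\quad\mbox{almost surely}.
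\]

\begin{remark}
The ratio $1/3$ of variance to mean also appears in Griffiths' central limit theorem \cite{griffiths} for Kingman's coalescent at small times. Here is a heuristic explanation, which is not used in the proofs. Lineages that are distinct at spatial scale $l$ are joined in pairs as $l$ grows. Their number in $[0,R)$ behaves like the block count of a Kingman coalescent run for time $2\log l/R$. In agreement with this, the proof shows that the scales below $R^\beta$ produce a fraction $\beta^3$ of the variance. \hfill$\Diamond$
\end{remark}

\begin{remark}
Theorem \ref{Tclt} concerns finite-dimensional distributions, and we do not prove tightness in a path space. The constant $c_*$ is obtained as a convergent integral, see (\ref{Ecstar}), which we have not evaluated. \hfill$\Diamond$
\end{remark}

\section{The arguments}
\label{S:arguments}

\subsection{Preliminary estimates}

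The first lemma only fixes the order of magnitude, and serves as an input for the rest. Its proof compares moments of $M$ with solutions of a quadratic equation, of the type that governs the branching approximation in \cite{bbe}.

\begin{lemma}
\label{Lmom}
(a) We have $u(l)\sim l/\log l$, and $l+1\le u(l)(\log u(l)+5/2)$ for $l\ge3/2$.

(b) For all $p\ge1$, $\|M(l)\|_p\le C(p+l)$. If $p\le\sqrt l$, then $\|M(l)\|_p\le Cm(l)$. In particular, for fixed $p$, $\|M(l)\|_p\le Cm(l)$ for all $l$.
\end{lemma}

\begin{proof}
Put $y(l)=\|M(l)\|_p$ and take $g(k)=k^{p-1}$ in (\ref{Eflux}). By (\ref{EH}) and H\"older's inequality, the left side is at most $2y(l)^{p-1}\int_0^ly-l\,y(l)^p$. The right side is
\[
\tfrac12\E[M(M-1)^p]\ge\tfrac12\E[M^{p+1}-pM^p]\ge\tfrac12\big(y(l)^{p+1}-p\,y(l)^p\big).
\]
Therefore $y\le w$, where $w=w(l)$ is the larger root of
\begin{equation}
\label{Ew}
lw+\tfrac12w(w-p)=2\int_0^ly(s)\,ds.
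\end{equation}
The function $w$ is locally Lipschitz, $w(0)=p$, and $(l+w-p/2)w'=2y-w$ almost everywhere. Hence
\begin{equation}
\label{EG}
G(l):=\frac{l-p/2}{w}-\log w\qquad\mbox{satisfies}\qquad G'=\frac{2(w-y)}{w^2}\ge0.
\end{equation}
As $G(0)=-1/2-\log p$, we get $w(\log(w/p)-1/2)\le l$. The same inequality then holds for $y$. This proves (b) and the asymptotic upper bound in (a).

Next let $h(l)=1/\E[1/M(l)]$, so that $1\le h\le u$. Taking $g(k)=k^{-2}$ in (\ref{Eflux}) gives $\E[H/M^2]\le1/2+1/h(l)$. By the Cauchy--Schwarz inequality, $\E[M(J')/M(J)^2]\ge h(|J'|)/h(|J|)^2$. Inserting (\ref{EH}), we find
\[
2\int_0^lh(s)\,ds\le(l+1)h(l)+\tfrac12h(l)^2.
\]
So the positive root $z$ of $(l+1)z+z^2/2=2\int_0^lh$ satisfies $z\le h$ and $(l+1+z)z'=2h-z\ge z$. It follows that $(l+1)/z-\log z$ is non-increasing. At $l=3/2$ we have $z\ge1$, so this quantity is at most $5/2$ from there on. Since $z\le u$, (a) follows.
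\end{proof}

The next lemma bounds the effect of changing the initial state.

\begin{lemma}
\label{Lcoup}
Let $\pi,\pi'$ be configurations on $J$ with the same restriction to $J\setminus B$. Suppose that $B$ is a union of $k$ intervals, each lying in a single block of $\pi$ and in a single block of $\pi'$. Then the processes started from $\pi$ and $\pi'$ can be coupled so that they differ at time $t$ with probability at most $(k+2|B|t)e^{-t}$. Moreover, the difference $D_t$ of their block counts satisfies
\[
\|D_t\|_2\le C(k+|B|)^2e^{-t/5}.
\]
\end{lemma}

\begin{proof}
Adjoin to $J$ a copy $B'$ of $B$, with the same positions. Choose a partition of this enlarged set of loci that restricts to $\pi$ on $J$ and to $\pi'$ on $(J\setminus B)\cup B'$, and run the dynamics. By consistency this is a coupling.

Let $N_t$ count the cuts up to time $t$ that are made at a point $s\in B$, in the block of $s$ or in the block of its copy. This count is dominated by a Poisson process of rate $2|B|$. The cut points divide $B$ into at most $k+N_t$ intervals. At time $t$ each of them lies in a single block, and so does each of their copies. Both block counts exceed the number of blocks meeting $J\setminus B$ by at most $k+N_t$. Hence $|D_t|\le k+N_t$.

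The two processes agree at time $t$ if the left endpoint of each of these intervals is in the same block as its copy. A locus and its copy merge at rate $1$ and are never separated afterwards. There are $k$ initial endpoints, and new ones appear with intensity at most $2\,ds\,dt$. So the expected number of endpoints that have not joined their copy is at most $(k+2|B|t)e^{-t}$. Finally, $\|D_t\|_2\le\|k+N_t\|_4\,\P(D_t\ne0)^{1/4}$.
\end{proof}

Let $\nu(A)$ be the number of segments of $A$ plus $|A|$. Let $S(J)\ge1$ be the maximum of $\nu(A)$ over the blocks of the restriction of $\Pi$ to $J$.

\begin{lemma}
\label{Lsize}
For all $p\ge1$, $\|S(J)\|_p\le C(p+L_{|J|})^4$.
\end{lemma}

\begin{proof}
Let $J=[0,l)$. We first consider the process started from a single block, at a time $T\ge1$, and add loci from left to right as in \cite{wh99}.

Let $U$ be a set of $j$ loci, and let $x=\max U+d$ with $d>0$. Given the whole path of the process on $U$, the locus $x$ moves as follows. When alone, it joins each block of $U$ at rate $1$. When attached to a block $A$ of $U$, it becomes alone at rate $x-\max A\ge d$. Otherwise it follows $A$ through mergers, and follows the right-hand piece at cuts. So, conditionally on the path on $U$, at time $T$:
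\begin{itemize}
\item $x$ is attached to a block of $U$ with probability at most $e^{-dT}+j/d\le(j+1)/d$;
\item $x$ is separated from $\max U$ with probability at most $dT$.
\end{itemize}

Call $x\in\delta\mathbb Z$ an {\em end} if $x$ and $x+\delta$ lie in different blocks at time $T$. If $x_1<\dots<x_k$ are ends in a common block, then $x_{j+1}>x_j+\delta$ for all $j$. Adding the loci $x_1,x_1+\delta,x_2,x_2+\delta,\ldots$ in order bounds the probability of this event by
\[
(\delta T)^k\prod_{j=1}^{k-1}\min\Big\{1,\frac{2k}{x_{j+1}-x_j-\delta}\Big\}.
\]
Sum over the $x_j$ and let $\delta\to0$. If $n(A)$ is the number of segments of $A$, Fatou's lemma gives
\[
\E\sum_A\binom{n(A)-1}k\le lT(4kL_lT)^{k-1}.
\]
The same argument with integer $x_j$, and without the loci $x_j+\delta$, gives
\[
\E\sum_A\binom{\#(A\cap\mathbb Z)}k\le(l+1)(4kL_l)^{k-1}.
\]
We have $\nu(A)\le2n(A)+\#(A\cap\mathbb Z)$, and $n^k\le k^k(1+\binom nk)$ for all $n\geq0$. Hence $\|\max_A\nu(A)\|_k\le Ck^2L_lT$ for integers $k\ge L_l$.

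Now let $y\ge2L_l$ and $k=T=\lceil y\rceil$. Couple this process with the stationary one by Lemma \ref{Lcoup}, with $B=J$. Markov's inequality yields
\[
\P(S(J)>Cy^4)\le e^{-k}+(1+l+2lT)e^{-T}\le Ce^{-y/4},
\]
and the claim follows by integration.
\end{proof}

\begin{lemma}
\label{Lshared}
Let $J,J'$ be at distance $d>0$, and put $y=m(|J|)m(|J'|)/d$. Then
\[
\|\Gamma(J,J')\|_{8/7}\le C(y^2+y^{9/8}).
\]
\end{lemma}

\begin{proof}
Here $\Gamma=\binom Z2$ with $Z=Z(J,J')$. The count $Z$ increases only at mergers, by one at a time, and at rate at most $M(J)M(J')$. Cuts in the gap between $J$ and $J'$ decrease it by one at rate $dZ$. Balancing level crossings gives, for $g\ge0$,
\[
d\,\E[Z\,g(Z-1);\,Z\ge1]\le\E[M(J)M(J')\,g(Z)].
\]
Take in turn $g(z)=1$, $z$ and $z^3$, and apply H\"older's inequality and Lemma \ref{Lmom}. We obtain
\[
\E Z\le Cy,\qquad \E[Z(Z-1)]\le Cy\|Z\|_2,\qquad \|Z\|_4\le C(1+y).
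\]
The third bound settles the case $y\ge1$. For $y\le1$, the first two give $\|\Gamma\|_1\le Cy^{3/2}$ and the third gives $\|\Gamma\|_2\le C$. Now use $\|\Gamma\|_{8/7}\le\|\Gamma\|_1^{3/4}\|\Gamma\|_2^{1/4}$.
\end{proof}

\subsection{The martingale decomposition}

Put $\kappa(l)=u(l)-1/2\ge1/2$ and $q(J)=\frac12(\xi(J)^2-\sigma^2(|J|))$. The drift $H(J)-\binom{M(J)}2$ of $M(J)$ has mean zero. By (\ref{EH}) it equals $\cA\xi(J)-q(J)$, where
\[
\cA f(J):=\int_J\big(f(J_s^-)+f(J_s^+)-f(J)\big)\,ds-\kappa(|J|)f(J).
\]
Fix an interval $I$ of length $R\ge1$. The operator $\cA$ is bounded on the bounded measurable functions of subintervals of $I$. Let $K_t(I,dJ)$ be the kernel of $e^{t\cA}$.

This kernel has the following description. Cut $I$ according to a Poisson process of unit intensity in space and time. For a fragment $J$ present at time $t$, let $J_r\supset J$ be its ancestor at time $r\le t$. Conditioning on the first cut shows that
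\[
e^{t\cA}f(I)=\E\sum_Jf(J)\exp\Big(-\int_0^t\kappa(|J_r|)\,dr\Big),
\]
where the sum is over the fragments at time $t$. Thus $K_t(I,dJ)=\omega_t(J)K_t^0(I,dJ)$. Here $\omega_t(J)$ is the conditional mean of the exponential given that $J$ is a fragment, and $K_t^0(I,\cdot)$ is the mean measure of the fragments. The latter consists of
\begin{itemize}
\item the measure $t^2e^{-tl}\,dx\,dl$ on {\em interior} intervals $[x,x+l)$;
\item the measure $te^{-tl}\,dl$ on intervals of length $l$ adjacent to either end of $I$;
\item an atom of mass $e^{-tR}$ at $I$.
\end{itemize}

\begin{lemma}
\label{Lker}
(a) For all $J$ and $t$, we have $\omega_t(J)\le e^{-t/2}$ and
\[
\omega_t(J)\le\rho_t:=Ce^{-t/4}(L_{1/t}/L)^{2/3}.
\]

(b) Fix an interval $I_0$, an interior point $x$ of $I_0$, and $\beta\in(0,1)$, $h\in\R$, $\lambda>0$. Take $I=RI_0$, $t=R^{-\beta}$ and $J=[Rx+h/t,\,Rx+(h+\lambda)/t)$. Then $\omega_t(J)\to\beta^2$ as $R\to\iy$.
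\end{lemma}

\begin{proof}
Conditioning on $J$ being a fragment at time $t$ removes the cuts inside $J$. It also adds a cut at each endpoint of $J$ that is interior to $I$, at independent uniform times in $(0,t)$. Let $\tau$ be the minimum of $t$ and these times.

(a) The first bound holds since $\kappa\ge1/2$. For the second, let $\phi(l)=(\log(l+c))^{-3/4}$. If $c\ge3$ is large enough, then
\begin{equation}
\label{Ephi}
\int_0^l\Big(\frac{\phi(s)}{\phi(l)}-1\Big)ds\le\kappa(l)-\frac14\qquad\mbox{for all }l>0.
\end{equation}
Indeed, for $c=3$ the left side is asymptotic to $\frac34l/\log l$, so (\ref{Ephi}) holds for large $l$ by Lemma \ref{Lmom}. Moreover, the left side decreases to $0$ as $c\to\iy$, uniformly for bounded $l$.

In the unconditioned system, let $\ell_r$ be the length of the fragment containing a fixed point at time $r$, and put $W_r=\exp(-\int_0^r\kappa(\ell_s)\,ds)$. Suppose that the point divides its fragment into parts of lengths $b$ and $l-b$. As $\phi$ is decreasing, the drift of $\phi(\ell_r)$ is then
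\[
\Big(\int_{l-b}^l+\int_b^l\Big)(\phi(s)-\phi(l))\,ds\le\int_0^l(\phi(s)-\phi(l))\,ds.
\]
By (\ref{Ephi}), $e^{r/4}W_r\phi(\ell_r)$ is a supermartingale. Since $\P(\ell_r>L/r)\le2e^{-L/2}$,
\[
e^{r/4}\,\E W_r\le\frac{\phi(R)}{\phi(L/r)}+2e^{-L/2}\le C\Big(\frac{L_{1/r}+\log L}L\Big)^{3/4}.
\]
The left side is also at most $1$, so $\E W_r\le Ce^{-r/4}(L_{1/r}/L)^{2/3}$.

Before time $\tau$ the conditioned system has fewer cuts than the unconditioned one, and $\kappa$ is non-decreasing. Taking the fixed point in $J$, we get $\omega_t(J)\le\E[W_\tau e^{-(t-\tau)/2}]$, with $\tau$ independent of $W$. As $\E L_{1/\tau}\le L_{1/t}+3/2$, (a) follows.

(b) Let $k=\log L$. The ranges $r\le k/R$ and $t/k\le r\le t$ contribute $O(k/L)$, in probability, to $\int_0^t\kappa(|J_r|)\,dr$. With probability tending to one, $\tau>t/k$ and $J_{k/R}$ does not reach the ends of $I$. On this event, for $k/R\le r\le t/k$,
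\[
|J_r|=|J|+E_r^-+E_r^+,
\]
where $E_r^\pm$ are the distances from $J$ to the nearest cuts on either side, for Poisson cuts on the whole line. The variables $rE^\pm_r$ are standard exponentials, and $\Cov(rE^\pm_r,sE^\pm_s)=r/s$ for $r<s$. By Lemma \ref{Lmom},
\[
r\log(1/r)\,\kappa(|J|+E_r^-+E_r^+)-r(E_r^-+E_r^+)\to0
\]
in $L^1$, uniformly over this range of $r$. Furthermore,
\[
\int_{k/R}^{t/k}r(E_r^-+E_r^+)\,\frac{dr}{r\log(1/r)}
\]
has mean tending to $2\log(1/\beta)$ and variance $O(1/L)$. So $\int_0^t\kappa(|J_r|)\,dr\to2\log(1/\beta)$ in probability, and (b) follows by bounded convergence.
\end{proof}

Part (a) implies, for $j=0,1,2$,
\begin{equation}
\label{Egreen}
\int_0^\iy\rho_t\,t^je^{-tl}\,dt\le C\,(L_l/L)^{2/3}(1+l)^{-j-1}.
\end{equation}

Consider the process $r\mapsto e^{-r\cA}\xi_r(I)$ for $r\le0$. Between transitions its derivative is $-e^{-r\cA}\cA\xi_r(I)$, and its jumps have compensator $e^{-r\cA}(\cA\xi_r-q_r)(I)\,dr$. It tends to $0$ in $L^2$ as $r\to-\iy$, because $K_t(I,\cdot)$ has mass at most $(1+tR)e^{-t/2}$. Therefore
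\begin{equation}
\label{Edec}
\xi_0(I)=X(I)-Y(I),\qquad Y(I):=\int_0^\iy dt\int K_t(I,dJ)\,q_{-t}(J).
\end{equation}
Here $X(I)$ is the terminal value of a martingale on $(-\iy,0]$, which is a compensated sum of jumps. A transition at time $-t$ makes it jump by the $K_t(I,\cdot)$-measure of the set of affected intervals, with sign $+$ for a cut and $-$ for a merger. The total predictable brackets are thus
\begin{equation}
\label{Ebra}
\langle X(I),X(I')\rangle=\int_0^\iy dt\iint K_t(I,dJ)K_t(I',dJ')\,\Gamma_{-t}(J,J').
\end{equation}

We use the Burkholder--Rosenthal inequality in the following form \cite{hit,rt}. For $p\ge2$, the terminal value of a square-integrable martingale $V$ started from $0$ satisfies
\begin{equation}
\label{ERos}
\|V\|_p\le Cp\Big(\|\langle V\rangle\|_{p/2}^{1/2}+\Big(\E\sum|\Delta V|^p\Big)^{1/p}\Big).
\end{equation}

\begin{lemma}
\label{Lmart}
Let $\mu_t$ be measures on the subintervals of $I$ such that $\mu_t\{J:J\cap A\ne\emptyset\}\le b\,\nu(A)$ for every finite union of intervals $A$. Let $V$ be a compensated sum of jumps on $(-\iy,0]$, occurring at the transitions of $\Pi$. Suppose that its jump at time $-t$ is bounded in absolute value by
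\[
\int\mu_t(dJ)\,g_t(J)\,\mathbf 1\{J\mbox{ is affected}\},
\]
where $g_t(J)\ge0$ is a function of the state before the transition. Then, for $p\ge2$, the right side of (\ref{ERos}) is at most
\[
(pL)^a\max_{k\in\{2,p\}}\Big(b^{k-1}\int_0^\iy dt\int\mu_t(dJ)\,\|g_t(J)\|_{2p}^k\,(1+|J|)^2\Big)^{1/k}.
\]
\end{lemma}

\begin{proof}
Fix a block that takes part in the transition. Every affected interval meets this block, so the affected intervals have $\mu_t$-measure at most $bS(I)$. By H\"older's inequality, the compensator of $\sum|\Delta V|^k$ has density at most
\[
b^{k-1}\int\mu_t(dJ)\,\big(S(I)\,g_t(J)\,\Gamma(J,J)^{1/k}\big)^k.
\]
Take the $L^{p/k}$ norm, using Minkowski's inequality and stationarity. Since $\Gamma(J,J)\le(M(J)+|J|)^2$,
\[
\big\|S(I)g_t(J)\Gamma(J,J)^{1/k}\big\|_p\le\|S(I)\|_{4p}\,\|g_t(J)\|_{2p}\,\big\|M(J)+|J|\big\|_{4p}^{2/k}.
\]
Lemmas \ref{Lmom} and \ref{Lsize} complete the proof.
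\end{proof}

For $X(I)$ take $\mu_t=K_t(I,\cdot)$ and $g_t=1$. On average at most $(1+t)\nu(A)$ fragments meet $A$, and $\omega_t\le e^{-t/2}$, so $b=2$ is allowed. By (\ref{Egreen}), $\int dt\int K_t(I,dJ)(1+|J|)^2\le CRL$. Hence
\begin{equation}
\label{EX}
\|X(I)\|_p\le(pL)^a\sqrt R,\qquad \E\sum|\Delta X(I)|^4\le CL^aR.
\end{equation}

To estimate $Y(I)$, take $I=[0,R)$ and define
\[
e_p(l):=\frac{\|\xi(l)\|_p}{1+l},\qquad
\Psi_p(l):=\sup_{|f|\le1}\Big\|\int_0^{R-l}f(x)\,q([x,x+l))\,dx\Big\|_p,
\]
where $f$ ranges over deterministic measurable functions. Note that $\|q(J)\|_p\le\|\xi(J)\|_{2p}^2$. Minkowski's inequality, stationarity and (\ref{Egreen}), applied to the three parts of $K_t$, give
\begin{equation}
\label{EY}
\|Y(I)\|_p\le C\int_0^R\Big(\frac{L_l}L\Big)^{2/3}\frac{\Psi_p(l)}{(1+l)^3}\,dl+C\int_0^Re_{2p}(l)^2\,dl+CR\,e_{2p}(R)^2.
\end{equation}
The triangle inequality gives
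\begin{equation}
\label{EPsi1}
\Psi_p(l)\le R\,(1+l)^2e_{2p}(l)^2.
\end{equation}

A second bound on $\Psi_p$ exploits the averaging over $x$. The centered variable $q_0(J)$ is the terminal value of the martingale
\begin{equation}
\label{Eqmart}
r\mapsto\E[q_0(J)\,|\,\Pi_r]=(P_{-r}\,q(J))(\Pi_r),\qquad r\le0.
\end{equation}
This martingale tends to $0$ as $r\to-\iy$ by Lemma \ref{Lcoup}. By consistency, it jumps only at transitions that affect $J$. At such a transition, apply Lemma \ref{Lcoup} on $J$, taking for $B$ one of the merging blocks or the right-hand piece of the cut block. Then $k+|B|\le S(J)$. Since $\frac12|(\xi+D)^2-\xi^2|\le|D||\xi|+\frac12D^2$, the jump at time $-t$ is at most
\[
g_t(J):=Ce^{-t/5}S(J)^4\Big(1+\big(P_t[\xi(J)^2]\big)^{1/2}\Big)
\]
in absolute value. By Lemma \ref{Lsize} and Jensen's inequality,
\begin{equation}
\label{Eg}
\|g_t(J)\|_{2p}\le Ce^{-t/5}(p+L_{|J|})^{16}\big(1+\|\xi(J)\|_{4p}\big).
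\end{equation}
Apply Lemma \ref{Lmart} with $\mu_t$ equal to Lebesgue measure on the positions $x$ of the intervals $[x,x+l)$, for which $b=1+l$. Since $(R(1+l))^{1/k}\le(R(1+l))^{1/2}$ for $k\ge2$, we obtain
\begin{equation}
\label{EPsi2}
\Psi_p(l)\le(pL)^a\sqrt R\,(1+l)^{3/2}\big(1+\|\xi(l)\|_{4p}\big).
\end{equation}

\subsection{Concentration}

\noindent{\em Proof of Proposition \ref{Pconc}.}
Let $1\le\lambda\le R$ and $p\ge2$. In (\ref{EY}), use (\ref{EPsi2}) for $l\le\lambda$ and (\ref{EPsi1}) for $l>\lambda$. In the second integral, for $l\le\lambda$, use $e_{2p}(l)^2\le Cp\,e_{4p}(l)$, which follows from Lemma \ref{Lmom}. Together with (\ref{Edec}) and (\ref{EX}), this gives
\begin{equation}
\label{Erec}
e_p(R)\le\frac{(pL)^a}{\sqrt R}\,\sup_{l\le\lambda}\frac{1+\|\xi(l)\|_{4p}}{\sqrt{1+l}}
+C\Big(1+\log\frac R\lambda\Big)\sup_{\lambda\le l\le R}e_{2p}(l)^2.
\end{equation}
We iterate this inequality in two stages.

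\smallskip
{\em Stage 1: there is $c'>0$, independent of $p$, such that $e_p(R)=O(R^{-c'})$ for each fixed $p\ge2$.}

Let $c\in(0,1/7)$ be a small constant, chosen below, and let $R$ be large. Put $n=\lfloor\log_2(cL)\rfloor$ and $p_j=2^{n-j}p$ for $0\le j\le n$. Then $p_j\le L^2$. Given numbers $Q_1,\ldots,Q_n\ge1$ with product at most $\sqrt R$, define
\[
r_0=\sqrt R,\qquad r_j=Q_jr_{j-1},\qquad t_j=L\sup_{r_j\le l\le R}e_{p_j}(l).
\]
By Lemma \ref{Lmom}(b), $t_0\le C_0$ for a universal $C_0\ge1$. For $r\in[r_j,R]$, apply (\ref{Erec}) at length $r$, with exponent $p_j$ and $\lambda=r/Q_j\ge r_{j-1}$. The first supremum is at most $Cp_j\sqrt\lambda$, and $2p_j=p_{j-1}$. Hence there are universal $a_1$ and $C_1$ such that
\[
t_j\le L^{a_1}Q_j^{-1/2}+C_1\,\frac{1+\log Q_j}L\,t_{j-1}^2.
\]
Choose $Q_j=L^{2a_1}4^{2^j}$. For large $R$,
\[
1+\sum_{j=1}^n\log Q_j\le1+2a_1n\log L+2^{n+1}\log4\le3cL.
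\]
So this choice is admissible, and $t_j\le2^{-2^j}+3cC_1t_{j-1}^2$. Fix $c$ so that $12cC_1C_0\le1$. By induction, $t_j\le2C_02^{-2^j}$. In particular $e_p(R)\le t_n\le2C_02^{-cL/2}$, as claimed.

\smallskip
{\em Stage 2: improving the exponent.}

Let $\theta_*$ be the infimum of the $\theta$ such that $\|\xi(R)\|_p=O(R^\theta)$ for every fixed $p$. By Stage 1, $\theta_*<1$. Suppose that $\theta_*>1/2$, and take $\theta\in(\theta_*,1)$. With $\lambda=R^{1/(3-2\theta)}$, inequality (\ref{Erec}) gives, for fixed $p$,
\[
\|\xi(R)\|_p\le CL^a\big(R^{1/2}\lambda^{\theta-1/2}+R\lambda^{2\theta-2}\big)=2CL^aR^{1/(3-2\theta)}.
\]
Letting $\theta\downarrow\theta_*$, we get $\theta_*\le1/(3-2\theta_*)$. This is false for $\theta_*\in(1/2,1)$, so $\theta_*\le1/2$. \hfill$\Box$

\subsection{The limit theorem and the mean}

\noindent{\em Proof of Theorem \ref{Tclt}.}
We show that $Y$ is negligible, and then compute the brackets of $X$.

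\smallskip
{\em Step 1: if $|I|=R$, then $\|Y(I)\|_2=o(\sqrt{R/L})$.}

Fix a small $\eps>0$, and let $J,J'$ have length $l$. By Proposition \ref{Pconc},
\[
|\Cov(q(J),q(J'))|\le C(1+l)^{2+\eps}.
\]
Suppose now that the intervals are at distance $d>0$. The covariance is the expected bracket of the two martingales (\ref{Eqmart}), and these jump together only at transitions affecting both intervals. By (\ref{Eg}), Proposition \ref{Pconc} and Lemma \ref{Lshared},
\begin{align*}
|\Cov(q(J),q(J'))|&\le\int_0^\iy\|g_t(J)\|_{16}\|g_t(J')\|_{16}\|\Gamma(J,J')\|_{8/7}\,dt\\
&\le C(1+l)^{1+\eps}\Big(\frac{(1+l)^4}{d^2}+\frac{(1+l)^{9/4}}{d^{9/8}}\Big).
\end{align*}
Use the first bound for $d\le(1+l)^{3/2}$ and the second for larger $d$. Integrating over both positions gives $\Psi_2(l)^2\le CR(1+l)^{7/2+\eps}$. Now (\ref{EY}) and Proposition \ref{Pconc} yield
\[
\|Y(I)\|_2\le C\sqrt R\,L^{-2/3}+CR^\eps=o(\sqrt{R/L}).
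\]

\smallskip
{\em Step 2: a bound on the integrand of the bracket.}

Let $I=RI_i$ and $I'=RI_j$, and put
\[
B_t:=\iint K_t(I,dJ)K_t(I',dJ')\,\Gamma(J,J').
\]
The explicit form of $K_t^0$ shows that, for every interval $W$ of length $1/t$,
\begin{equation}
\label{Ewin}
\int K_t^0(I,dJ)\,(1+t|J|)^3\,\mathbf 1\{J\cap W\ne\emptyset\}\le C.
\end{equation}
The non-interior intervals contribute at most $C$ to this integral even without the indicator.

Let $d\ge0$ be the distance between $J$ and $J'$, and put $z=(1+t|J|)(1+t|J'|)$. By (\ref{EGamma}), (\ref{Eflux}) and Lemma \ref{Lmom}, we always have $\E\Gamma(J,J')\le Cm(|J|)m(|J'|)$. Also $m(|J|)\le m(1/t)(1+t|J|)$. Combining these facts with Lemma \ref{Lshared} gives, for $t\le1$,
\begin{equation}
\label{EGbound}
\E\Gamma(J,J')\le Cz^2m(1/t)^2\min\Big\{1,\ \frac{(td)^{-2}+(td)^{-9/8}}{L_{1/t}^2}\Big\}.
\end{equation}
Integrate over $J'$ using (\ref{Ewin}), grouping the intervals by the integer part of $td$. The result is at most $C(1+t|J|)^3m(1/t)^2$. Then integrate over $J$, covering $I$ by $O(1+tR)$ windows. By Lemma \ref{Lker}(a),
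\begin{equation}
\label{EBt}
\E B_t\le\frac{C\rho_t^2R}{t\,L_{1/t}^2},\qquad 1/R\le t\le1.
\end{equation}
For $t\ge1$ we have $\E\Gamma(J,J')\le Cz^2\min\{1,d^{-9/8}\}$, and the same computation gives $\E B_t\le C\rho_t^2t^2R$. For $t\le1/R$ both kernels have mass at most $2$, so $\E B_t\le Cm(R)^2$. Consequently
\begin{equation}
\label{Etails}
\Big(\int_0^{1/R}+\int_1^\iy\Big)\E B_t\,dt\le CRL^{-2}+CRL^{-4/3}=o(R/L).
\end{equation}

\smallskip
{\em Step 3: for fixed $\beta\in(0,1)$ and $t=R^{-\beta}$,}
\begin{equation}
\label{EBlim}
\frac{tL^2}R\,B_t\to\beta^2|I_i\cap I_j|\quad\mbox{in }L^1.
\end{equation}

By the computation in Step 2, pairs in which $J$ or $J'$ is not interior contribute $O(m(1/t)^2)$ to $\E B_t$. This is negligible because $tR\to\iy$. Write the remaining pairs as
\[
J=[Rx,\,Rx+\lambda/t),\qquad J'=[Rx+h/t,\,Rx+(h+\lambda')/t).
\]
Their contribution to the left side of (\ref{EBlim}) is
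\begin{equation}
\label{Escaled}
\int e^{-\lambda-\lambda'}\,\omega_t(J)\,\omega_t'(J')\;t^2L^2\,\Gamma(J,J')\;dx\,dh\,d\lambda\,d\lambda',
\end{equation}
where $\omega_t'$ is the weight for $I'$, and the integral is restricted to $J\subset I$ and $J'\subset I'$. For almost every $x$, this restriction eventually holds if $x\in I_i\cap I_j$ and eventually fails otherwise. In the former case both weights tend to $\beta^2$, by Lemma \ref{Lker}(b).

Let $\gamma=|[0,\lambda)\cap[h,h+\lambda')|$. We claim that, for almost all $(h,\lambda,\lambda')$,
\[
t^2L^2\,\Gamma(J,J')\to\gamma^2/\beta^2\quad\mbox{in }L^1.
\]
If the intervals are at positive distance, this follows from (\ref{EGbound}). If $\gamma>0$, then $J\cup J'$ is an interval and $Z(J,J')=M(J)+M(J')-M(J\cup J')$. By Lemma \ref{Lmom} and Proposition \ref{Pconc}, $tLZ(J,J')\to\gamma/\beta$ in $L^2$. Moreover, (\ref{Eflux}) gives
\[
\E H(J\cap J')=\E\binom{M(J\cap J')}2\sim\frac{\gamma^2}{2\beta^2t^2L^2}.
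\]
By (\ref{EH}) and Proposition \ref{Pconc}, the standard deviation of $H(J\cap J')$ is $O(t^{-3/2-\eps})$. So each term of (\ref{EGamma}) supplies one half of the claimed limit.

The bound (\ref{EGbound}) justifies dominated convergence in (\ref{Escaled}). To evaluate the limit, write $\gamma^2$ as an integral over two points $s,s'$ of the intersection. The $e^{-\lambda'}dh\,d\lambda'$-measure of the intervals containing both points is $e^{-|s-s'|}$. Hence
\[
\int e^{-\lambda-\lambda'}\gamma^2\,dh\,d\lambda\,d\lambda'=\int_0^\iy e^{-\lambda}\iint_{[0,\lambda)^2}e^{-|s-s'|}\,ds\,ds'\,d\lambda=1.
\]
This proves (\ref{EBlim}).

\smallskip
{\em Step 4: conclusion.}

In (\ref{Ebra}), substitute $t=R^{-\beta}$ on $[1/R,1]$, so that $|dt|=t\log R\,d\beta$. By (\ref{EBt}),
\[
\frac{tL^2}R\,\E B_t\le C(L_{1/t}/L)^{-2/3}\le C\beta^{-2/3},
\]
which is integrable on $(0,1)$. Stationarity, (\ref{Etails}) and (\ref{EBlim}) now give
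\begin{equation}
\label{Ebralim}
\frac LR\,\langle X(RI_i),X(RI_j)\rangle\to|I_i\cap I_j|\int_0^1\beta^2\,d\beta=\frac{|I_i\cap I_j|}3\quad\mbox{in }L^1.
\end{equation}
Taking expectations, and using (\ref{Edec}) and Step 1, proves the convergence of the covariances.

We finish with the martingale central limit theorem \cite[Chapter 5, \S5]{ls}, in the following form. Suppose that the total predictable brackets of square-integrable martingales $V^R$, started from $0$, converge in probability to a constant $s^2$, and that $\E\sum|\Delta V^R|^4\to0$. Then their terminal values converge in law to $\mathcal N(0,s^2)$. By (\ref{Ebralim}) and (\ref{EX}), this applies to every linear combination of the martingales $\sqrt{3L/R}\,X(RI_i)$. The theorem follows from the Cram\'er--Wold device, (\ref{Edec}) and Step 1. \hfill$\Box$

\bigskip
\noindent{\em Proof of Theorem \ref{Tmean}.}
Let $w$ and $G$ be as in (\ref{Ew}) and (\ref{EG}), with $p=1$. Identity (\ref{Eflux}) with $g=1$ reads
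\[
lu+\tfrac12u(u-1)+\tfrac12\sigma^2=2\int_0^lu(s)\,ds.
\]
Subtracting it from (\ref{Ew}) gives $(w-u)(2l+w+u-1)=\sigma^2$. The proof of Lemma \ref{Lmom} shows that $w\sim u\sim l/\log l$. By Theorem \ref{Tclt},
\[
w-u\sim\frac1{6\log l},\qquad G'(l)=\frac{2(w-u)}{w^2}\sim\frac{\log l}{3l^2}.
\]
Hence $G$ increases to the finite limit
\begin{equation}
\label{Ecstar}
c_*:=-\frac12+\int_0^\iy\frac{2\sigma^2(l)}{w(l)^2\,(2l+w(l)+u(l)-1)}\,dl,
\end{equation}
and $c_*-G(R)\sim\log R/(3R)\sim1/(3w(R))$. Multiplying by $w(R)$ and using the definition of $G$, we find
\[
w(R)\log w(R)+c_*w(R)=R-\tfrac12+\tfrac13+o(1).
\]
Replacing $w(R)$ by $u(R)$ lowers the left side by $(w(R)-u(R))(\log R)(1+o(1))=1/6+o(1)$. This gives the stated formula. Finally, $c_*\ge-1/2$ by (\ref{Ecstar}), and $c_*\le5/2$ by Lemma \ref{Lmom}(a). \hfill$\Box$

\end{document}
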